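# A short proof of convergence to equilibrium for variational phase field models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Hilhorst, Issard-Roch and Schimperna proved that solutions of a class of phase field systems, with singular potential and decaying source, converge to a single equilibrium at an algebraic rate. We give a short proof of their theorem in full. Convergence and the rate follow from the energy identity, one subsequence argument and one scalar comparison. No regularization estimate, study of the ω-limit set or trapping argument is needed. Convergence in the higher norms then follows from one linear Gronwall inequality. The proof also removes a hypothesis and improves the rate.

## 1. The theorem

### Setting

We use the setting of [1]. Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded connected $C^{1,1}$ domain. Put $H=L^2(\Omega)$, with norm $\|\cdot\|$ and product $(\cdot,\cdot)$, and $V=H^1(\Omega)$. Let $A=-\Delta$ with domain $X=\{v\in H^2(\Omega):\partial_nv=0\}$, which carries the $H^2$ norm. Let $\mathcal V$ be one of the following spaces:

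- $H^1_0(\Omega)$, with $\|v\|_{\mathcal V}=\|\nabla v\|$ (Dirichlet case);
- $H^1(\Omega)$, with $\|v\|_{\mathcal V}^2=\|\nabla v\|^2+\eta\int_{\partial\Omega}v^2$ and $\eta>0$ (Robin case).

Let $B:\mathcal V\to\mathcal V^*$ be the Riesz isomorphism and $\|\cdot\|_*$ the norm of $\mathcal V^*$. The system is

$$
(\theta+\lambda(\chi))_t+Bu=g,\qquad \chi_t+A\chi+\xi=\lambda'(\chi)u,\qquad u\in\partial j(\theta),\quad \xi\in\partial W(\chi). \tag{1}
$$

Let $I,I_0,J$ be open intervals, with $I_0$ bounded and $0\in I_0\subset\overline{I_0}\subset I$. We assume the following, with positive constants $\Lambda,\kappa,\mu,\sigma,K,\delta$.

- **(H1)** $\lambda\in C^1(\mathbb R)$ and $\lambda'$ is $\Lambda$-Lipschitz.
- **(H2)** $W\in C^{1,1}_{\rm loc}(I)$, $W\ge0$ and $W''\ge-\kappa$. Moreover $W'(r)/r\ge\mu$ on $I\setminus I_0$, and $W$ is real analytic on $I_0$.
- **(H3)** $j\in C^{1,1}_{\rm loc}(J)$, $j''\ge\sigma$, and $j'(\theta_\infty)=0$ for some $\theta_\infty\in J$. We normalize $j(\theta_\infty)=0$.
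- **(H4)** $g\in L^2(0,\infty;\mathcal V^*)$ and $G(t):=\int_t^\infty\|g\|_*^2\le Kt^{-1-\delta}$.

As in [1], $W$ and $j$ are extended by their limits at finite endpoints of $I$ and $J$, and by $+\infty$ beyond. The graph $\partial j$ is the convex subdifferential, and $\partial W(r)=\partial(W+\frac\kappa2|\cdot|^2)(r)-\kappa r$. On $J$ and $I$ these are just $j'$ and $W'$.

A *solution* satisfies (1) almost everywhere and, for every $T<\infty$,

$$
\begin{gathered}
\theta\in H^1(0,T;\mathcal V^*)\cap L^2(0,T;H),\qquad u\in L^2(0,T;\mathcal V),\\
\chi\in H^1(0,T;H)\cap C([0,T];V)\cap L^2(0,T;X),\qquad \xi\in L^2(0,T;H).
\end{gathered}
$$

The finite-energy trajectories of [1] are solutions in this sense. Their existence is a separate matter [1, Theorem 2.2]. Our argument applies to any solution and uses nothing about its construction.

Put
$$E(v)=\int_\Omega\Big(\tfrac12|\nabla v|^2+W(v)\Big).$$
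An *equilibrium* is a function $\psi\in X$ with $\psi(\overline\Omega)\subset I_0$ and $A\psi+W'(\psi)=0$. A number $\zeta\in(0,\frac12)$ is an *exponent* of $\psi$ if the Łojasiewicz–Simon inequality

$$
|E(v)-E(\psi)|^{1-\zeta}\le C\|Av+W'(v)\| \tag{2}
$$

holds for all $v$ in some neighbourhood of $\psi$ in $X$. Every equilibrium has an exponent. This is classical, and a proof is included in the Appendix.

**Theorem.** *Assume (H1)–(H4) and consider any solution of (1).*

**(a)** *There is an equilibrium $\chi_\infty$ such that, for every exponent $\zeta$ of $\chi_\infty$ and all large $t$,*
$$
\|\chi(t)-\chi_\infty\|_V+\|\theta(t)-\theta_\infty\|\le Ct^{-\rho},\qquad \rho=\min\Big\{\frac{\zeta}{1-2\zeta},\frac\delta2\Big\}. \tag{3}
$$

**(b)** *Suppose also that $g$ is locally absolutely continuous in $\mathcal V^*$ and $\sup_{t\ge0}\int_t^{t+1}\|g_t\|_*<\infty$. Then, as $t\to\infty$,*

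- *$\chi(t)\to\chi_\infty$ weakly in $H^2(\Omega)$ and strongly in $V\cap C(\overline\Omega)$;*
- *$u(t)\to0$ and $\theta(t)-\theta_\infty\to0$ weakly in $\mathcal V$ and strongly in $H$.*

### Previous results

Convergence to a single equilibrium was proved for Caginalp systems in [2, 3, 9] and for the Penrose–Fife system in [7]. For (1), the best result I know is the main theorem of [1] (Theorem 2.13; numbering refers to the arXiv version). It assumes (H1)–(H4), the bound $\sup_t\|g_t\|_{L^p(t,t+1;\mathcal V^*)}<\infty$ for some $p\in[1,\infty]$, and in addition

$$
g_t\in L^2(0,\infty;\mathcal V^*)\qquad\text{or}\qquad |j''|\le C(1+|j'|^{\nu})\ \text{ for some }\nu\le3. \tag{4}
$$

It gives the convergences in (b) and the estimate $\|\chi(t)-\chi_\infty\|\le Ct^{-\zeta_0/(1-2\zeta_0)}$. Here $\zeta_0=\zeta$ if $\delta>2\zeta/(1-2\zeta)$. Otherwise $\zeta_0<\zeta$ is chosen so that $\delta>2\zeta_0/(1-2\zeta_0)$.

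In [1], $\zeta$ comes from a stronger form of (2), with the $V^*$ norm on the right and a neighbourhood in $V\cap C(\overline\Omega)$. It is therefore an exponent in our sense. In both cases $\rho\ge\zeta_0/(1-2\zeta_0)$, so our theorem contains that of [1].

The proof in [1] has four stages:

1. Uniform higher regularity is obtained by differentiating the phase equation. The computation is formal and is to be justified on a regularized system.
2. The ω-limit set is characterized, with separate arguments for the two cases of (4).
3. The orbit is trapped near a limit point, using exit times and a splitting of time into two sets, following Chill and Jendoubi [5].
4. A further argument gives the rate. For this, and for the end of stage 3, the reader is referred to another paper.

Later work reduced the regularity that the Łojasiewicz method needs in other problems. Chill and Mildner [6] treat autonomous subgradient flows, assuming compactness only in the ambient space. Grasselli and Poiatti [10] treat weak solutions of the Cahn–Hilliard equation using only the energy inequality. They prove precompactness in $H^1$, characterize the ω-limit set, obtain separation from the singularities at "good" times by De Giorgi iteration, and apply an integrability lemma of Feireisl and Simondon [8].

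### What is new

The main contribution is the proof. Suppose a Łojasiewicz inequality fails along the trajectory. Then it fails at a sequence of times where the dissipation tends to zero, and at such times the equation itself gives compactness in $H^2$. This contradicts (2) at the limit of a subsequence. Letting the exponent vary along the sequence makes a covering argument unnecessary.

The inequality therefore holds at almost every large time, before anything is known about compactness of the orbit or separation. A scalar comparison then gives convergence and the rate together. Stages 2–4 above are replaced by Steps 2 and 3 below. Stage 1 is needed only for (b), where we replace it by a linear estimate for time increments of the solution itself.

The statement also improves in four ways:

- Hypothesis (4) is dropped.
- Part (a) needs no time regularity of $g$.
- The endpoint rate $t^{-\delta/2}$ is reached.
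- The rate holds for $\chi$ in $V$ and for $\theta$ in $H$.

Several ingredients are borrowed. Adding the tail of the source to the energy is standard [5, 1]. The dyadic summation is the polynomial version of Zelenyak's lemma; see [12]. The chain rule, the elliptic estimate and the use of time increments are standard for monotone operators [4]. An elliptic estimate is also used in [16] to pass from a small residual to the $H^2$ neighbourhood where (2) applies. The Taylor identity in Section 3 is due to Kenmochi and is used in [1] for uniqueness.

No result of [1] is used. Besides basic functional analysis, we use only these facts:

- The embedding $V\subset L^4(\Omega)$ is continuous, and $V\subset H$ and $H^2(\Omega)\subset V\cap C(\overline\Omega)$ are compact.
- $A$ is self-adjoint on $X$, and $\|v\|_{H^2}\le C(\|Av\|+\|v\|)$ for $v\in X$ [11].
- In the Appendix, the analytic inverse function theorem and Łojasiewicz's finite-dimensional inequality.

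## 2. Proof of (a)

Translating $\theta$, we assume $\theta_\infty=0$. Constants may depend on the solution, but not on time. For $u\in\partial j(r)$ and $\xi\in\partial W(r)$ respectively, and all $s$,

$$
j(s)\ge j(r)+u(s-r)+\tfrac\sigma2(s-r)^2,\qquad W(s)\ge W(r)+\xi(s-r)-\tfrac\kappa2(s-r)^2. \tag{5}
$$

The inverse $\gamma=(\partial j)^{-1}$ is a $\sigma^{-1}$-Lipschitz function on $\mathbb R$ that vanishes only at $0$. Along the solution $\theta=\gamma(u)$, so

$$
\tfrac\sigma2\theta^2\le j(\theta)\le u\theta\le u^2/\sigma,\qquad \|\theta\|_{\mathcal V}\le C\|u\|_{\mathcal V}. \tag{6}
$$

### Step 1. Energy and dissipation

Define
$$
\mathcal E=E(\chi)+\int_\Omega j(\theta),\qquad D=\big(\|u\|_{\mathcal V}^2+\|\chi_t\|^2\big)^{1/2},\qquad q=A\chi+\xi=\lambda'(\chi)u-\chi_t .
$$
By (5) with $s=0$, the function $\mathcal E\ge0$ is integrable on bounded intervals. Again by (5), for almost all times $s,t$,
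$$
\mathcal E(s)-\mathcal E(t)\ge(u(t),\theta(s)-\theta(t))+(q(t),\chi(s)-\chi(t))-\tfrac\kappa2\|\chi(s)-\chi(t)\|^2 .
$$
Applied to the times $t$ and $t+h$ in both orders, this bounds $(\mathcal E(t+h)-\mathcal E(t))/h$ from below and from above. As $h\downarrow0$, both bounds tend to $\langle\theta_t,u\rangle+(q,\chi_t)$ in $L^1(0,T)$. So $\mathcal E$ has a locally absolutely continuous representative, which we use from now on. By (1),
$$
\mathcal E'=\langle\theta_t,u\rangle+(q,\chi_t)=\langle g,u\rangle-D^2\le\tfrac12\|g\|_*^2-\tfrac12D^2 .
$$
Hence $\mathcal E+\frac12G$ decreases to a limit $\ell\ge0$, and $\mathcal E(t)\to\ell$. The function $\Phi=\mathcal E+\frac12G-\ell$ satisfies

$$
\Phi'\le-\tfrac12D^2,\qquad \int_t^\infty D^2\le2\Phi(t). \tag{7}
$$

Call a time *regular* if (1) holds there, with each function in its stated space, and $\mathcal E$ is given by its defining formula. Almost every time is regular.

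By (H2), $W(r)\ge\frac\mu2r^2-C$. So $\chi$ is bounded in $V$, and $\lambda'(\chi)$ is bounded in $L^4(\Omega)$. At regular times we have

$$
\|q\|\le CD,\qquad 0\le\int_\Omega j(\theta)\le CD^2,\qquad \|\chi\|_{H^2}\le C(1+D). \tag{8}
$$

The first bound is Hölder's inequality, and the second is (6).

For the third, let $\beta(r)=W'(r)+\kappa r$, and let $\pi_k$ be the projections onto compact intervals that contain $0$ and exhaust $I$. Since $\beta\circ\pi_k$ is Lipschitz and nondecreasing, $(A\chi,\beta(\pi_k\chi))\ge0$. The function $\beta(\pi_k\chi)$ lies between $\beta(0)$ and $\xi+\kappa\chi$, and tends to the latter where $\chi\in I$. Elsewhere $\chi$ equals an endpoint of $I$, and $A\chi=0$ almost everywhere on these level sets. Dominated convergence gives $(A\chi,\xi+\kappa\chi)\ge0$. Thus $\|A\chi\|\le\|q+\kappa\chi\|$, which proves the bound.

### Step 2. A Łojasiewicz inequality along the trajectory

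**Lemma.** *Let $t_n\to\infty$ be regular times with $D(t_n)\to0$. Along a subsequence, $\chi(t_n)$ converges in $X$ to an equilibrium $\psi$ with $E(\psi)=\ell$. For every exponent $\zeta$ of $\psi$ there is $C$ such that, for large $n$ in this subsequence,*
$$|\mathcal E(t_n)-\ell|^{1-\zeta}\le CD(t_n).$$

*Proof.* A subscript $n$ denotes the value at $t_n$. By (8), $q_n\to0$ in $H$, and along a subsequence $\chi_n\to\psi$ weakly in $X$ and uniformly.

By (H2) there are $m>0$ and $a<0<b$, with $[a,b]\subset I_0$, such that $\partial W\le-m$ to the left of $a$ and $\partial W\ge m$ to the right of $b$. Test $A\chi_n+\xi_n=q_n$ with $w_n=(\chi_n-b)_+-(a-\chi_n)_+$. Since $(A\chi_n,w_n)\ge0$,
$$
m\|w_n\|_{L^1}\le(\xi_n,w_n)\le(q_n,w_n)\to0 .
$$
So $\psi$ takes values in $[a,b]$. For large $n$ we therefore have $\xi_n=W'(\chi_n)$, and this tends uniformly to $W'(\psi)$. Then $A\chi_n=q_n-\xi_n\to-W'(\psi)$ in $H$. Hence $\psi$ is an equilibrium and $\chi_n\to\psi$ in $X$.

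By (8), $E(\psi)=\lim E(\chi_n)=\lim\mathcal E_n=\ell$. Finally, (2) and (8) give, for large $n$,
$$
|\mathcal E_n-\ell|\le|E(\chi_n)-E(\psi)|+CD_n^2\le C\|q_n\|^{1/(1-\zeta)}+CD_n^2\le CD_n^{1/(1-\zeta)} .\qquad\square
$$

We claim that there are $\zeta\in(0,\frac12)$, $C$ and $T\ge1$ such that

$$
|\mathcal E(t)-\ell|^{1-\zeta}\le CD(t)\qquad\text{for all regular }t\ge T. \tag{9}
$$

Otherwise, for every $n\ge3$ there is a regular time $t_n\ge n$ with
$$
nD(t_n)<|\mathcal E(t_n)-\ell|^{1-1/n}.
$$
Since $\mathcal E(t_n)\to\ell$, we have $D(t_n)\to0$. Take the subsequence given by the Lemma, and an exponent $\zeta$ of its limit. For large $n$ we have $1/n<\zeta$ and $|\mathcal E(t_n)-\ell|\le1$. So $nD(t_n)<CD(t_n)$, which is impossible for $n\ge C$. This proves (9).

### Step 3. Convergence and rate

Let $\zeta\in(0,\frac12)$ be any number for which (9) holds. Define $\rho$ as in (3) and put
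$$\alpha=1+2\rho=\min\Big\{\frac1{1-2\zeta},\,1+\delta\Big\}.$$
We show that, for a large constant $N$,

$$
\Phi(t)\le Nt^{-\alpha}\qquad(t\ge T). \tag{10}
$$

Take $N\ge\max\{K,T^\alpha\Phi(T)\}$. At a time $t\ge T$ where $\Phi(t)>Nt^{-\alpha}$, (H4) gives $\mathcal E(t)-\ell\ge\frac12Nt^{-\alpha}$. Note that $\alpha(2-2\zeta)\le\alpha+1$. By (7) and (9), at almost every such time
$$
\Phi'(t)\le-c\,(Nt^{-\alpha})^{2-2\zeta}\le-cN^{2-2\zeta}t^{-\alpha-1},
$$
with $c>0$ independent of $N$. Enlarge $N$ so that $cN^{1-2\zeta}\ge\alpha$. Then the right side is at most $(Nt^{-\alpha})'$. So $(\Phi-Nt^{-\alpha})_+$ is nonincreasing on $[T,\infty)$. It vanishes at $T$, which proves (10).

The Cauchy–Schwarz inequality on the intervals $[2^kt,2^{k+1}t]$, with (7) and (10), gives
$$
\int_t^\infty\|\chi_t\|\le\sum_{k\ge0}\big(2^kt\cdot2\Phi(2^kt)\big)^{1/2}\le\sqrt{2N}\sum_{k\ge0}(2^kt)^{-\rho}=Ct^{-\rho}.
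$$
So $\chi(t)$ has a limit $\chi_\infty$ in $H$, and

$$
\|\chi(t)-\chi_\infty\|\le Ct^{-\rho}\qquad(t\ge T). \tag{11}
$$

The limit $\psi$ in the Lemma must now equal $\chi_\infty$. Sequences as in the Lemma exist because $D\in L^2(0,\infty)$. Hence $\chi_\infty$ is an equilibrium and $E(\chi_\infty)=\ell$.

Moreover, (9) holds for *every* exponent $\zeta$ of $\chi_\infty$. Otherwise there would be regular times $t_n\ge n$ with $nD(t_n)<|\mathcal E(t_n)-\ell|^{1-\zeta}$, contradicting the Lemma. So (10) and (11) hold for every such $\zeta$.

Finally, use (5) at $r=\chi_\infty$, the equation $A\chi_\infty+W'(\chi_\infty)=0$, and (6). At large regular times,
$$
\tfrac12\|\nabla(\chi-\chi_\infty)\|^2+\tfrac\sigma2\|\theta\|^2\le\mathcal E-\ell+\tfrac\kappa2\|\chi-\chi_\infty\|^2\le Ct^{-2\rho}.
$$
Since $(\theta,\chi)$ is continuous in $\mathcal V^*\times V$, weak lower semicontinuity extends the resulting bound to all large $t$. This proves (a). $\square$

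## 3. Proof of (b)

The point is to bound $D$. Put $e=\theta+\lambda(\chi)$ and $z=(e,\chi)$, with values in the Hilbert space $Z=\mathcal V^*\times H$. Since $z_t=(g-Bu,\chi_t)$,

$$
\big|\,\|z_t\|_Z-D\,\big|\le\|g\|_* . \tag{12}
$$

For $0<h<1$ write $f^h=f(\cdot+h)$ and $\bar f=f^h-f$. Take increments of the two equations in (1). Multiply the first by $\bar e$ in $\mathcal V^*$ and the second by $\bar\chi$ in $H$, and add. We have $(B\bar u,\bar e)_{\mathcal V^*}=(\bar u,\bar e)$. By (5), $\bar u\,\bar\theta\ge0$ and $\bar\xi\,\bar\chi\ge-\kappa\bar\chi^2$. Hence
$$
\frac12\frac d{dt}\|\bar z\|_Z^2+\|\nabla\bar\chi\|^2\le\kappa\|\bar\chi\|^2+\|\bar g\|_*\|\bar z\|_Z+\int_\Omega R,
$$
where, by Taylor's formula and (H1),
$$
\begin{aligned}
R&=\overline{\lambda'(\chi)u}\;\bar\chi-\bar u\;\overline{\lambda(\chi)}\\
&=u^h\big[\lambda'(\chi^h)\bar\chi-\overline{\lambda(\chi)}\big]+u\big[\overline{\lambda(\chi)}-\lambda'(\chi)\bar\chi\big]\le\tfrac\Lambda2(|u^h|+|u|)\,\bar\chi^2 .
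\end{aligned}
$$
The inequalities of Hölder, Sobolev and Young give
$$
\int_\Omega R\le C(D+D^h)\|\bar\chi\|_V\|\bar\chi\|\le\|\nabla\bar\chi\|^2+C\big(1+D^2+(D^h)^2\big)\|\bar\chi\|^2 .
$$
Thus the locally absolutely continuous function $y=\|\bar z\|_Z$ satisfies, almost everywhere,
$$
y'\le C\big(1+D^2+(D^h)^2\big)\,y+\|\bar g\|_* .
$$
By (7), the integral of the coefficient over any unit interval is bounded independently of $h$. Gronwall's lemma yields
$$
y(t)\le C\Big(y(s)+\int_s^t\|\bar g\|_*\Big)\le C\Big(y(s)+h\int_s^{t+h}\|g_t\|_*\Big)\qquad(0\le s\le t\le s+1).
$$
Let $s,t$ be regular times at which $z$ is differentiable. Divide by $h$ and let $h\downarrow0$. Using (12) and $\|g(t)\|_*\le\|g(s)\|_*+\int_s^t\|g_t\|_*$, we get
$$
D(t)\le C\Big(D(s)+\|g(s)\|_*+\int_s^t\|g_t\|_*\Big).
$$
Integrate over $s\in(t-1,t)$. Since $D$ and $\|g\|_*$ belong to $L^2(0,\infty)$, it follows that $D(t)\le C$ for almost every $t\ge1$. By (6) and (8), at these times

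$$
\|\chi(t)\|_{H^2}+\|\theta(t)\|_{\mathcal V}+\|u(t)\|_{\mathcal V}\le C,\qquad\theta(t)=\gamma(u(t)). \tag{13}
$$

We extend (13) to every $t\ge1$. Given an exceptional time $t$, take times $s_n\to t$ at which (13) holds and such that $u(s_n)$ converges weakly in $\mathcal V$, hence strongly in $H$. Let $u(t)$ be the limit. This only selects a representative of $u$, which so far was defined almost everywhere. Continuity of $(\theta,\chi)$ in $\mathcal V^*\times V$ and the Lipschitz continuity of $\gamma$ give (13) at $t$. In particular $u(t)\in\partial j(\theta(t))$ for every $t\ge1$.

Now (13), part (a) and the compact embeddings give the stated convergences of $\chi$ and $\theta$. Let $w$ be a weak limit point of $u(t)$ in $\mathcal V$ as $t\to\infty$. It is also a strong limit point in $H$, so $\gamma(w)=\lim\theta(t)=0$, and therefore $w=0$. Hence $u(t)\to0$ weakly in $\mathcal V$ and strongly in $H$. $\square$

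## Appendix. Every equilibrium has an exponent

This is Simon's argument [15]; see also [13]. It is not new, and [1] quotes the corresponding statement from [2]. We use two classical theorems.

- *Łojasiewicz's inequality* [14]. If $f$ is real analytic near $0\in\mathbb R^n$, there are $\zeta\in(0,\frac12)$ and $C$ such that $|f(k)-f(0)|^{1-\zeta}\le C|\nabla f(k)|$ near $0$.
- *The analytic inverse function theorem* [17]. An analytic map between Banach spaces whose derivative at a point is an isomorphism has an analytic local inverse there.

Let $\psi$ be an equilibrium and put $M(v)=Av+W'(v)$. The range of $\psi$ is compact in $I_0$, and $X$ embeds in the Banach algebra $C(\overline\Omega)$. So $E:X\to\mathbb R$ and $M:X\to H$ are analytic near $\psi$, and $E'(v)w=(M(v),w)$.

The operator $L=M'(\psi)=A+W''(\psi)$ is self-adjoint with compact resolvent. Let $P$ be the orthogonal projection onto its finite-dimensional kernel. Then $L+P:X\to H$ is an isomorphism. Hence $v\mapsto M(v)+P(v-\psi)$ has an analytic local inverse $\Psi$, with $\Psi(0)=\psi$. Let $f$ be the restriction of $E\circ\Psi$ to $\ker L$.

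For $v$ near $\psi$, put $k=P(v-\psi)$ and $w=\Psi(k)$. Since $v=\Psi(k+M(v))$, we have $\|v-w\|_X\le C\|M(v)\|$. As $M$ is locally Lipschitz, $\|M\|\le C\|M(v)\|$ on the segment from $v$ to $w$. Therefore
$$
|E(v)-E(w)|\le C\|M(v)\|^2,\qquad|\nabla f(k)|\le C\|M(w)\|\le C\|M(v)\| .
$$
Łojasiewicz's inequality for $f$ now gives
$$
|E(v)-E(\psi)|\le|E(v)-E(w)|+|f(k)-f(0)|\le C\|M(v)\|^{1/(1-\zeta)},
$$
which is (2). If $\ker L=\{0\}$, the term $f(k)-f(0)$ vanishes and any $\zeta\in(0,\frac12)$ works. $\square$
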